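\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\acl}{\operatorname{acl}}

\begin{document}
\title{Isomorphism of Automatic Structures in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khoussainov, Nies, Rubin and Stephan proved that the isomorphism problem for
automatic structures is $\Sigma^1_1$-complete. We prove the same for two small
subclasses. The first consists of the automatic graphs whose domain has only
$O(n^4)$ words of length at most $n$. The second consists of the graphs
definable in Presburger arithmetic on $\N^2$. Dimension two is optimal: for
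Presburger structures of dimension one, in any finite signature, the problem is
arithmetical. For forests it is arithmetical in every fixed dimension.
\end{abstract}

\section{Introduction}

An automatic structure is described by finite automata, one for its domain and
one for each relation. The description suffices to decide every first order
property of the structure, but it gives no help with isomorphism.
Khoussainov, Nies, Rubin and Stephan \cite{knrs} showed that the isomorphism
problem for automatic structures is $\Sigma^1_1$-complete, just as it is for
computable structures. They took this as evidence that the class has no useful
structure theorem.

Later work asked whether the difficulty disappears when the kind of structure is
restricted. It persists for partial orders, lattices and commutative monoids
\cite{nies}, and for order trees and linear orders \cite{kll}. For equivalence
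structures the problem is $\Pi^0_1$-complete \cite{kll}.

One can instead restrict the presentation, and two subclasses have been
introduced in the hope of a better structure theory. B\'ar\'any \cite{barany}
considered domains of {\em polynomial growth}. Blumensath \cite{blum} considered
the larger class of {\em Presburger structures}, those definable in $(\N,+)$.
The groups and equivalence structures in both classes have been characterised
\cite{gakh,blum}. Ganardi and Khoussainov \cite{gakh} proved that isomorphism is
undecidable for equivalence structures of polynomial growth, and decidable for
those of quadratic growth. Their undecidability theorem is the strongest lower
bound we have found in the literature for either class.

We show that both classes already have the full complexity, and in low
dimension. The isomorphism problem is $\Sigma^1_1$-complete for automatic graphs
of growth $O(n^4)$ (Theorem~\ref{thm:quartic}). For Presburger structures we
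find the exact threshold: the problem is $\Sigma^1_1$-complete in dimension two,
even for graphs, and arithmetical in dimension one (Theorems~\ref{thm:plane}
and~\ref{thm:line}). The reduction in \cite{knrs} produces forests of
exponential growth. No refinement of it that still produces forests can give
these results, because for forests the problem is arithmetical in every fixed
dimension (Theorem~\ref{thm:forest}).

The two hardness proofs use codings from the study of Borel complexity. In
dimension two we use the coding by cross-cutting equivalence relations due to
Laskowski and Ulrich \cite{lu}, together with the padding by finite chains from
\cite{knrs}. For quartic growth we attach to each pair of points a set in which
a type is realised or omitted, as in the work of Laskowski and Shelah on eni-DOP
\cite{ls}. The difficulty is to fit a computation into that set. Only two
counters are available, and there is no room for padding. We let the machine
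read its input through $2$-adic parity tests, and we replace its configuration
graph by a tour that hides all running times.

Section~2 fixes the notation. Section~3 proves the two upper bounds. Sections~4
and~5 treat Presburger dimension two and quartic growth.

We do not determine the exact threshold for growth. Linear growth is covered by
Theorem~\ref{thm:line}, but the exponents $2$ and $3$ remain open. We conjecture
that $4$ is optimal.

\section{Preliminaries}

We use the definitions of \cite{knrs}. Signatures are finite, except in
Remark~\ref{rem:infinite}. {\em Definable in $\A$} means definable in first
order logic with the quantifier $\exists^\infty$. The theory of an automatic
structure in this logic is uniformly decidable. The letter $F$ always denotes
some finite set of tags.

\begin{definition}
An automatic structure has {\em growth $O(n^d)$} if its domain has $O(n^d)$
words of length at most $n$. A {\em Presburger structure of dimension $d$} is
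one whose domain is a subset of $F\times\N^d$ and whose domain and relations
are definable in $(\N,+)$. It is {\em order-definable} if they are definable
using only $<$ and congruences modulo constants.
\end{definition}

Writing numbers in binary makes a Presburger structure automatic. Writing them
in unary makes an order-definable structure of dimension $d$ automatic of growth
$O(n^d)$. Conversely, every automatic structure of polynomial growth has an
order-definable copy \cite{barany}, \cite[Section~3]{blum}. For linear growth the
copy has dimension one, since the domain is a finite union of languages $uv^*w$.

We need three standard facts about Presburger sets.
\begin{enumerate}
\item[(P1)] They are the finite unions of {\em linear sets}
$u+\N v_1+\dots+\N v_r$ with $u,v_i\in\N^k$ \cite{gs}. The $v_i$ are called
{\em periods}.
\item[(P2)] If $\rho\subseteq\N^2$ is Presburger and all sections
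$\rho(\cdot,y)$ are finite, then their size is eventually a polynomial in $y$ on
each residue class modulo some $m$ \cite{woods}.
\item[(P3)] The {\em dimension} of a nonempty Presburger set is the largest rank
of the periods of a linear subset. A set of dimension at most one is in
Presburger bijection with a subset of $\N$. If a Presburger map on $X$ has
infinitely many fibres of dimension at least $j$, then $X$ has dimension greater
than $j$. See \cite{cluckers}.
\end{enumerate}

A {\em chain} is a finite directed path, or a copy of $(\N,S)$, of its reverse,
or of $(\Z,S)$, where $S$ is the successor relation. The infinite ones are
called $\omega$-, $\omega^*$- and $\zeta$-chains.

Following Minsky \cite{minsky}, we run a counter machine on one positive
integer. Each counter is assigned a prime, and its value is the exponent of that
prime. A step then multiplies the integer by a fixed rational, subject to a
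congruence condition. The largest divisor coprime to the counter primes is the
{\em cofactor}. No step changes it.

\begin{definition}
A class of automatic structures is {\em universal} if, from an index of a
computable reflexive partial order $H$ on $\N$, one can compute a member $\A_H$
such that $\A_H\cong\A_{H'}$ if and only if $H\cong H'$.
\end{definition}

Isomorphism of automatic structures is clearly $\Sigma^1_1$, and isomorphism of
computable trees is $\Sigma^1_1$-complete \cite{gk}. So the isomorphism problem
of a universal class is $\Sigma^1_1$-complete. By \cite{ffhkmm}, every
$\Sigma^1_1$ equivalence relation on $\N$ even reduces computably to it as an
equivalence relation.

Our constructions give structures with partial unary functions. The next lemma
turns them into simple undirected graphs.

\begin{lemma}\label{lem:graph}
A Presburger structure with partial unary functions $f_1,\dots,f_k$ can be
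effectively converted into a Presburger graph of the same dimension. The
conversion preserves isomorphism, non-isomorphism and order-definability.
\end{lemma}

\begin{proof}
Glue a new triangle to each element $a$. If $f_i(a)$ is defined, join $a$ to
$f_i(a)$ by a new path of length four, and glue a new clique of size $i+3$ to
the vertex that follows $a$. Each new vertex is named by $a$ and a tag. The
glued cliques are exactly the maximal cliques of size at least three, so the
structure can be recovered from the graph.
\end{proof}

\section{Bounding the Complexity via Algebraic Closure}

Write $\acl(X)$ for the union of the finite sets definable with parameters from
$X$. Elements of $\acl(\emptyset)$ are {\em algebraic}. To {\em name} an element
is to add a predicate that holds only of it.

\subsection{Dimension one}

Let $\A$ be a Presburger structure of dimension one. By (P3) we may assume that
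its domain is a subset of $\N$.

\begin{lemma}\label{lem:partition}
Let $R(x,\bar y)$ be definable. After naming finitely many elements, there is a
finite definable partition of the domain such that every section
$R(\cdot,\bar y)$ is finite or cofinite in each cell.
\end{lemma}

\begin{proof}
By quantifier elimination in $(\N,+)$, the sections are eventually periodic with
a common period. So there are finitely many of them up to finite difference.
Name parameters for one section from each class, and take the atoms of the
Boolean algebra that these sections generate.
\end{proof}

A {\em cover} of a relation $R(x,y_1,\dots,y_r)$ consists of a definable set $K$
of algebraic elements and a definable binary relation $\Gamma$ of bounded
in-degree and out-degree, such that
\[
R(x,\bar y)\ \Longrightarrow\ x\in K\ \text{ or }\ \Gamma(x,y_j)\text{ for some }j.
\]

\begin{lemma}\label{lem:binary}
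Let $\rho(x,y)$ be definable with all sections $\rho(\cdot,y)$ finite. Then
$\rho$ has a cover. Moreover, for all but finitely many $x$, $\rho(x,y)$ implies
$y\in\acl(x)$.
\end{lemma}

\begin{proof}
By (P2) there is $n_0$ such that each size greater than $n_0$ is the size of only
finitely many sections. Hence each $y$ with $|\rho(\cdot,y)|>n_0$ is algebraic,
and so is each $x$ related to such a $y$. Put these $x$ into $K$.

Let $\rho'$ consist of the pairs in $\rho$ with $|\rho(\cdot,y)|\le n_0$. It has
$O(N)$ points with $y\le N$, so by (P1) it lies on finitely many lines.
Therefore only finitely many $x$ have $\rho'(x,\cdot)$ infinite. Put them into
$K$ as well. The pairs of $\rho'$ with any other first entry form a definable
relation $\Gamma$ of bounded degree. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $R(x,\bar y)$ be definable with all sections $R(\cdot,\bar y)$ finite. After
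naming finitely many elements, $R$ has a cover.
\end{lemma}

\begin{proof}
We use induction on the length of $\bar y$, starting from
Lemma~\ref{lem:binary}. Write $\bar y=(y,\bar z)$, and let $R_{\bar z}\subseteq\N^2$
be the section at $\bar z$. Express $R$ as in (P1), and let $V\subseteq\N^2$
consist of the nonzero periods whose $\bar z$-part is zero. The other periods can
be used only boundedly often for a fixed $\bar z$. So each $R_{\bar z}$ is a
finite union of linear sets with periods in $V$. Every $(v_1,v_2)\in V$ has
$v_2>0$, because the sections in $x$ are finite.

A {\em ray} is a set $(x_0,y_0)+\N v$, with $v\in V$ and $v_1>0$, that is
contained in some $R_{\bar z}$. Its {\em kind} is the triple
$(v,\ x_0\bmod v_1,\ y_0\bmod v_2)$. There are finitely many kinds, and we treat
each in one of two ways.
\begin{enumerate}
\item Suppose two rays of the kind lie on different lines. Name parameters of
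sections containing them. There is a positive multiple $c$ of $v_1$ such that,
for all large $x\equiv x_0\pmod{v_1}$, some $y$ has $(x,y)$ on one ray and
$(x+c,y)$ on the other. For large $x$, Lemma~\ref{lem:binary} gives
$y\in\acl(x)$. Also $x+c\in\acl(y)$. So after naming finitely many more
elements, every element congruent to $x_0$ modulo $v_1$ is algebraic.
\item Otherwise all rays of the kind lie on one line. Choose one of them. It
contains all but finitely many of the starting points of rays of this kind. Name
the parameters of a section containing it, and cover that section by
Lemma~\ref{lem:binary}.
\end{enumerate}
Let $(K,\Gamma)$ be the union of the covers from (2), and put
\[
S(x,\bar z)\iff\exists y\,\bigl(R(x,y,\bar z)\wedge x\notin K\wedge\neg\Gamma(x,y)\bigr).
\]
Fix $\bar z$. Apart from finitely many values of $x$, every point
$(x,y)\in R_{\bar z}$ starts a ray. Hence all but finitely many elements of
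$S(\cdot,\bar z)$ belong to the residue classes made algebraic in (1).

Apply Lemma~\ref{lem:partition} to $S$. If an infinite cell is almost contained
in a section of $S$, then almost all its elements are algebraic. Name the others
and add the cell to $K$. Now $S(x,\bar z)\wedge x\notin K$ has finite sections in
$x$, so by induction it has a cover. Together with $(K,\Gamma)$, this covers $R$.
\end{proof}

Call a structure {\em normal} if each of its relations is unary, or is binary
with all in-degrees and out-degrees finite, or holds only of algebraic elements.

\begin{lemma}\label{lem:normal}
$\A$ can be made normal by finitely many steps of the following forms: naming an
element; adding a definable relation; adding a definable set of pairs as new
elements, together with its two projections; deleting a relation that is
definable from the others.
\end{lemma}

\begin{proof}
Let $R$ be a relation of arity $n\ge2$ that is not of an allowed form. For each
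$i\le n$, apply Lemma~\ref{lem:partition} to the variable $x_i$. Let
$R^i(\bar x)$ say that $R$ holds for infinitely many replacements of $x_i$ by
elements of its own cell. Then $R^i$ is a Boolean combination of definable
relations of arity less than $n$, and $R\mathbin{\triangle}R^i$ has finite
sections in $x_i$. By Lemma~\ref{lem:cover}, these $n$ relations have a common
cover $(K,\Gamma)$.

Add the pairs in $\Gamma$ as new elements. Since $\Gamma$ has bounded degree,
the domain still has dimension one, and the two projections are of an allowed
form. Every $n$-tuple of old elements falls under one of three cases.
\begin{enumerate}
\item All entries are in $K$. Here $R$ is given by $R\cap K^n$, which is allowed.
\item $\Gamma(x_i,x_j)$ holds for some $i\ne j$. Replacing these two entries by
the new element $(x_i,x_j)$ gives $R$ by a relation of arity $n-1$.
\item Some $x_i$ is outside $K$, and (2) fails. Here $R$ agrees with $R^i$.
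\end{enumerate}
So $R$ can be replaced by relations that are allowed or have smaller arity. Old
relations remain definable, so algebraic elements remain algebraic. Repeating
this process makes the structure normal.
\end{proof}

\begin{theorem}\label{thm:line}
The isomorphism problem for Presburger structures of dimension one is
arithmetical.
\end{theorem}

\begin{proof}
In a normal structure, no relation connects an algebraic element with a
non-algebraic one. Structures with the same theory have isomorphic algebraic
parts. So two normal structures are isomorphic if and only if they have the same
theory and their non-algebraic parts are isomorphic. These parts are locally
finite. By K\"onig's lemma, two of their pointed components are isomorphic if and
only if their balls of each radius are. It remains to compare the number of
components of each isomorphism type. All of this is arithmetical, as is
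normality.

By Lemma~\ref{lem:normal}, $\A\cong\B$ holds if and only if there is a finite
sequence of steps with two properties. First, it applies to both structures with
the same formulas, including those that define the deleted relations, for some
choice of the named elements in each. Second, the two results are normal and
isomorphic. This adds one existential number quantifier.
\end{proof}

The proof uses only the decidability of the theories and the existence of a
normalising sequence. It therefore applies to automatic presentations of linear
growth as well.

\subsection{Forests}

A {\em forest} is a directed graph in which each vertex is reached by a unique
path from a vertex of in-degree zero. By adding a root we may assume that it is a
tree. Write $T_v$ for the subtree at $v$.

The {\em downward formulas} are built from `true' by Boolean operations and the
two forms `at least $k$ children satisfy $\varphi$' and `infinitely many children
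satisfy $\varphi$'. A child $u$ of $v$ is {\em generic} if each downward formula
true of $u$ is true of infinitely many children of $v$. The {\em rank} of $v$ is
the supremum of the number of generic vertices on a path strictly below $v$.

\begin{lemma}\label{lem:rank}
In a Presburger tree of dimension $d$, every vertex has rank at most $d$.
\end{lemma}

\begin{proof}
Consider a downward path of length $h$ from $v$ with $j$ generic vertices after
$v$. We find a downward formula true of $v$ such that, for each vertex satisfying
it, the descendants at distance $h$ form a nonempty set of dimension at least
$j$. This gives $j\le d$.

For $h=0$ take `true'. Otherwise let $u$ be the next vertex of the path, and let
$\varphi$ be the formula obtained for $u$ by induction. If $u$ is not generic,
take `some child satisfies $\varphi$'. If $u$ is generic, take `infinitely many
children satisfy $\varphi$' and apply (P3).
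\end{proof}

\begin{theorem}\label{thm:forest}
For each $d$, the isomorphism problem for Presburger forests of dimension $d$ is
arithmetical. For automatic forests of polynomial growth it is Turing reducible
to true arithmetic, and hence is not $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
We show by induction on $j$, uniformly, that `$v$ and $w$ have rank at most $j$
and $T_v\cong T'_w$' is arithmetical for automatic trees $T,T'$. Both claims then
follow from Lemma~\ref{lem:rank}, since having rank at most $j$ is arithmetical
and invariant under isomorphism.

The {\em skeleton} of $v$ consists of $v$ and the descendants reached from $v$
through non-generic vertices only. Two skeleton vertices {\em match} if they
satisfy the same downward formulas and, for each isomorphism type, have equally
many generic children with a subtree of that type. These children have rank less
than $j$, so matching is arithmetical. Now $T_v\cong T'_w$ if and only if some
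isomorphism of the skeletons sends every vertex to a matching one.

Only finitely many non-generic children of a vertex satisfy exactly the same
downward formulas. So each skeleton vertex has finitely many possible images, and
likewise for preimages. By K\"onig's lemma, the isomorphism exists if and only if
for each $n$ there is such a map between finite ancestor-closed sets containing
the first $n$ vertices of the two skeletons. This is arithmetical.
\end{proof}

\section{The Isomorphism Problem in Dimension Two}

Let $Z_k=\{0,\dots,2^k-1\}$ for $k\ge1$. Read the binary digits of $p\in\N$,
least significant first, in blocks of lengths $1,1,2,2,3,3,\dots$. Call the
blocks $d_1,e_1,d_2,e_2,\dots$, and put
\[
s_p(k)=d_1\oplus\dots\oplus d_k,\qquad t_p(k)=e_1\oplus\dots\oplus e_k,
\]
where $\oplus$ is bitwise addition modulo $2$. Then $p\mapsto(s_p,t_p)$ is a
bijection from $\N$ onto the set of pairs of eventually constant sequences in
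$\prod_kZ_k$. The values at $k$ depend only on the first $k(k+1)$ digits of $p$.
We write $s_p(\infty)$ and $t_p(\infty)$ for the limits.

A {\em stack machine} has configurations $(\sigma,x,y)$. Here $\sigma$ is a
state, $y\ge1$ holds the counters, and $x\in\N$ is a binary stack. The machine
can push a bit $b$, replacing $x$ by $2x+b$. It can also pop a bit and test
whether $x=0$. Its step map is Presburger. The machine is {\em reversible} if
this map is injective on all configurations.

By the history method of Bennett \cite{bennett} and Morita \cite{morita}, every
deterministic counter machine is simulated by a reversible one with two extra
counters. These start empty and may hold garbage at the end. The same
construction works for stack machines: it only alters the places where several
instructions enter one state, and each stack instruction is injective. We always
arrange that no instruction enters the initial state or leaves the final state.

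\begin{lemma}\label{lem:link}
There are a reversible stack machine and a function $g$ with $g(k)\ge k$ such
that, for every $p$, every $k\ge1$ and every cofactor $u$, the run from
$(\mathrm{initial},p,2^ku)$ takes exactly $g(k)$ steps and ends in a
configuration $(\mathrm{final},x,2^k3^{s_p(k)}u)$. The same holds with $t$ in
place of $s$. The two machines can be taken to use the same counter primes.
\end{lemma}

\begin{proof}
To {\em dump} a counter, push $0$, and then repeatedly decrement the counter and
push $1$, in a single step, until the counter is empty. This routine is
reversible, since the top bit shows how its loop state was entered.

Let $M$ be a reversible machine that pops $k(k+1)$ digits, computes $s_p(k)$ into
the counter with prime $3$, keeps $k$ in the counter with prime $2$, and dumps
its other counters. Its running time depends only on $k$ and the popped digits.
So it is less than some computable $\tau(k)\ge k$.

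The required machine has four phases.
\begin{enumerate}
\item Using fresh counters and ignoring the stack, compute $\tau(k)$ reversibly
into a counter $T$, keeping $k$.
\item Run $M$, decrementing $T$ at every step.
\item Dump $T$.
\item Dump the garbage left by phase (1).
\end{enumerate}
The step map is injective. The lengths of (1) and (4) depend only on $k$, and (2)
and (3) together take $\tau(k)$ steps plus a constant. For the last claim, give
each machine unused counters as needed.
\end{proof}

Let $H$ be a computable partial order on $\N$. Take a reversible stack machine
$M_H$ that, started in $(\mathrm{initial},p,1)$, runs forever if and only if
$H(s_p(\infty),t_p(\infty))$ holds. Let it increment a spare counter at every
step. Then each component of its configuration graph is a finite chain or an
$\omega$-chain.

We also need padding. On the positive integers, the map $y\mapsto3y/2$, defined
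for even $y$, forms infinitely many finite chains of each length. The map
$y\mapsto2y$ forms infinitely many $\omega$-chains, and its inverse forms
infinitely many $\omega^*$-chains.

The structure $\B_H$ has a {\em point} for each $p\in\N$ and a {\em hub} for each
$y\ge1$. Its other elements lie on chains or cycles of one partial function
`next'. Four more partial functions $\alpha_s,\alpha_t,\beta,\gamma$ attach
chains to points and hubs.
\begin{enumerate}
\item Include all configurations of the two machines of Lemma~\ref{lem:link},
with their step maps as `next'. For $k\ge1$ and each cofactor $u$, let
$\alpha_s$, respectively $\alpha_t$, send $(\mathrm{initial},p,2^ku)$ to the
point $p$. Let $\beta$ send every $(\mathrm{final},x,y)$ to the hub $y$.
\item To each hub attach infinitely many finite chains of each length and
infinitely many $\omega^*$-chains, by applying $\beta$ to their last elements.
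\item Include all configurations of $M_H$, with its step map as `next'. Let
$\gamma$ send $(\mathrm{initial},p,1)$ to the point $p$.
\item To each point attach infinitely many finite chains of each length, by
applying $\gamma$ to their first elements.
\item Add infinitely many unattached finite chains of each length, and infinitely
many unattached $\omega$-chains.
\end{enumerate}
Each element is given by a tag and at most two numbers. The condition $y=2^ku$ in
(1) is a congruence condition. So $\B_H$ is a Presburger structure of dimension
two.

\begin{lemma}\label{lem:plane}
$\B_H\cong\B_{H'}$ if and only if $H\cong H'$.
\end{lemma}

\begin{proof}
We first describe $\B_H$ up to isomorphism. Write $(k,z,u)$ for the hub
$2^k3^zu$, where $k\ge1$ and $z\in Z_k$. For all $p,k,u$ there is one
{\em $s$-link}, a chain from the point $p$ to the hub $(k,s_p(k),u)$. Its length
depends only on $k$. There are $t$-links in the same way.

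By reversibility, any other chain from (1) that ends at a hub is attached to no
point, and is finite or an $\omega^*$-chain. By (2), all hubs therefore look
alike apart from their links. By (4), the chains attached to a point by $\gamma$
show only whether one of them is infinite. Call $p$ {\em marked} in that case.
Thus $p$ is marked if and only if $H(s_p(\infty),t_p(\infty))$. By (5), the part
of $\B_H$ not connected to any point does not depend on $H$ up to isomorphism.

Let $\pi:H\to H'$ be an isomorphism. Choose a permutation $\pi_k$ of $Z_k$ that
agrees with $\pi$ on $Z_k\cap\pi^{-1}(Z_k)$. Acting coordinatewise, $(\pi_k)_k$
maps the sequences with limit $i$ bijectively onto those with limit $\pi(i)$. It
therefore permutes the points, and takes the points marked for $H$ onto those
marked for $H'$. Send the hub $(k,z,u)$ to $(k,\pi_k(z),u)$. By the description
above, these maps extend to an isomorphism.

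Conversely, we recover $H$ from $\B_H$. For points $p,p'$ and
$\varepsilon,\varepsilon'\in\{s,t\}$, put $(p,\varepsilon)\sim(p',\varepsilon')$
if, for all but finitely many $\ell$, every hub reached from $p$ by an
$\varepsilon$-link of length $\ell$ is reached from $p'$ by an
$\varepsilon'$-link. Since $g(k)\ge k$, this says that
$\varepsilon_p(\infty)=\varepsilon'_{p'}(\infty)$. So the $\sim$-classes
correspond to the elements of $H$. The marked points $p$ give exactly the pairs
$([p,s],[p,t])$ that are related in $H$.
\end{proof}

Combining Lemmas~\ref{lem:plane} and~\ref{lem:graph} with Theorem~\ref{thm:line}
gives the exact threshold.

\begin{theorem}\label{thm:plane}
The Presburger graphs of dimension two form a universal class. The isomorphism
problem for Presburger structures of dimension $d$ is $\Sigma^1_1$-complete if
$d\ge2$, and arithmetical if $d\le1$.\qed
\end{theorem}

\begin{remark}\label{rem:infinite}
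The definition in \cite{knrs} also allows a computable infinite list of regular
relations. In that setting the domain $0^*$ already gives a universal class, so
Theorem~\ref{thm:line} needs a finite signature.

Given $x\in\N$, let $p$ be formed by the binary digits of $x$ in even positions.
Put $(s^x,t^x)=(s_p,t_p)$, except that if $H(s_p(\infty),t_p(\infty))$ fails we
reset all coordinates $k>x$ to $0$. Since $H(0,0)$ holds, the pairs that occur
are the eventually constant ones whose limits are related in $H$. Each occurs
infinitely often. For each $k$ take the relations $s^x(k)=s^{x'}(k)$ and
$t^x(k)=s^{x'}(k)$. The values at $k$ are periodic in $x$ for $x\ge k$, so these
relations are uniformly regular in unary notation. The last two paragraphs of the
proof of Lemma~\ref{lem:plane} apply with the obvious changes.
\end{remark}

\section{The Isomorphism Problem for Quartic Growth}

Fix a computable partial order $H$ on $\N$. Write $\nu(n)$ for the exponent of
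$2$ in $n$, and let $P$ be the set of positive integers not divisible by $3$. A
number $p\in P$ will stand for the element $\nu(p)$ of $H$.

To each pair $(p,q)\in P^2$ we attach a union of infinite chains, which contains
a $\zeta$-chain if and only if $H(\nu(p),\nu(q))$. Its elements may use only two
numbers besides $p$ and $q$. So a machine working there cannot copy $p$ and $q$
into separate counters. It can add $p$ to its register and subtract it again,
and this turns out to be enough.

Consider counter machines with two extra {\em query} instructions, each of which
branches on a bit. Let $K$ be the current value of the first counter. The answers
are {\em consistent with $(i,j)$} if the first query returns $\min(K,i)\bmod2$
whenever $K\ne i$, and the second returns $\min(K,j)\bmod2$ whenever $K\ne j$.
The remaining answers are arbitrary.

\begin{lemma}\label{lem:query}
From an index of $H$ one can compute a machine $V$ with the following property.
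Started with empty counters and given answers consistent with $(i,j)$, it stops
with empty counters after a number of steps bounded in terms of $i$ and $j$. It
stops in state $\mathrm{yes}$ if $H(i,j)$, and in state $\mathrm{no}$ otherwise.
\end{lemma}

\begin{proof}
Ask the first query at $0,1,2,\dots$ until the answers at $K,K+1,K+2$ agree. The
answers alternate below $i$, and equal $i\bmod2$ above $i$. In particular, those
at $i-1$ and $i+1$ differ. Hence $K\in\{i,i+1\}$, and $i$ is the one of $K-1,K$
with the parity of the common answer. Find $j$ in the same way, decide $H(i,j)$,
and empty the counters.
\end{proof}

We may assume that no query of $V$ leads directly to another query. Assign the
prime $2$ to the first counter. Assign primes greater than $3$ to the other
counters and to two new counters $T$ and $U$.

For $p,q\in P$ we define a directed graph $D_{p,q}$. Its vertices are the pairs
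$(\sigma,n)$, where $n$ is a positive multiple of $3$ and $\sigma$ is a state of
$V$ or a new state $\mathrm{start}$. Its edges are the following moves.
\begin{enumerate}
\item In state $\mathrm{start}$, if all counters except possibly $T$ are empty,
go to the initial state of $V$.
\item At an ordinary instruction of $V$, if $T>0$, execute it and replace $(T,U)$
by $(T-1,U+1)$.
\item At a query of $V$, keep $n$ and branch on the parity of $\nu(n+p)$ for the
first query, or of $\nu(n+q)$ for the second.
\item In state $\mathrm{yes}$, if $U>0$, replace $(T,U)$ by $(T+1,U-1)$. If
$U=0$, increment $T$ and go to $\mathrm{start}$.
\end{enumerate}
A vertex with no move is a {\em sink}. Restarting with a larger clock to control
runs from arbitrary configurations is a known device; compare \cite{ks}.

Call a directed graph {\em tame} if it has out-degree at most one, has no cycles,
and each vertex is reachable from only finitely many vertices. A component of a
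tame graph is either a finite tree directed towards a sink, or is infinite and
has no sink. In the second case any two runs in it merge.

\begin{lemma}\label{lem:D}
$D_{p,q}$ is tame and has infinitely many finite components. It has infinitely
many infinite components if $H(\nu(p),\nu(q))$, and none otherwise.
\end{lemma}

\begin{proof}
The sum $T+U$ increases at each move into $\mathrm{start}$ and is otherwise
constant. While it equals $N$, a run can make only $O(N+1)$ moves. So the runs
ending at a given vertex have bounded length. The in-degree is bounded too, and
hence the graph is tame. Every $(\mathrm{no},n)$ is a sink, which gives
infinitely many finite components.

If $\nu(n)\ne\nu(p)$, then $\nu(n+p)=\min(\nu(n),\nu(p))$. So the answers in (3)
are consistent with $(\nu(p),\nu(q))$. An infinite run returns to
$\mathrm{start}$ infinitely often. Between two returns it takes $V$ from empty
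counters to $\mathrm{yes}$. Hence $H(\nu(p),\nu(q))$ holds.

Conversely, suppose that $H(\nu(p),\nu(q))$ holds. Begin in $\mathrm{start}$ with
$T$ above the bound of Lemma~\ref{lem:query} and all other counters empty. The
run returns to a vertex of the same form with $T$ increased by one, so it is
infinite. Different cofactors give different components.
\end{proof}

\begin{lemma}\label{lem:E}
There are directed graphs $E_{p,q}$ on subsets of $F\times\N^2$ that satisfy the
conclusions of Lemma~\ref{lem:D} and are order-definable uniformly in $p$ and
$q$. Their sinks lie in $F\times\N\times\{0\}$.
\end{lemma}

\begin{proof}
We first eliminate the queries. Let $\sigma$ be a state that asks the first query
and continues in $\sigma_0$ or $\sigma_1$. The second query is treated in the same
way, with $q$ for $p$. Add vertices $(\alpha,m)$, $(\beta_0,m)$ and $(\beta_1,m)$
for $m\ge1$, with tags private to $\sigma$. Replace the moves from $\sigma$ by
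\[
\begin{array}{ll}
(\sigma,n)\to(\alpha,n+p),\\
(\alpha,m)\to(\alpha,3m/4)&\text{if }4\mid m,\\
(\alpha,m)\to(\beta_b,m)&\text{if }\nu(m)=b\in\{0,1\},\\
(\beta_b,m)\to(\beta_b,4m/3)&\text{if }3\mid m,\\
(\beta_b,n+p)\to(\sigma_b,n)&\text{if $n$ is a positive multiple of }3.
\end{array}
\]
The last two moves do not overlap, since $3\nmid p$.

Each $m$ is uniquely of the form $(3/4)^km_0$ with $k\ge0$ and $m_0$ an integer
not divisible by $3$. Moves between new vertices preserve $m_0$. For fixed $m_0$,
the new vertices form two finite paths. One passes through the $\alpha$-vertices
and then the $\beta_b$-vertices, where $b=\nu(m_0)\bmod2$. The other consists of
the $\beta_{1-b}$-vertices.

If $n=m_0-p$ is a positive multiple of $3$, the first path subdivides the old
query edge from $(\sigma,n)$. The second has no entrance and leads into
$(\sigma_{1-b},n)$. For any other $m_0$, both paths are finite components. So we
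have only subdivided edges, attached finitely many finite paths to each vertex,
and added finite components. The conclusions of Lemma~\ref{lem:D} still hold.

There are now finitely many moves $e$. Each is multiplication by a fixed $a/b$,
or addition or subtraction of $p$ or $q$, and each is guarded by a congruence
condition. We subdivide every edge once more, and regard $(\sigma,n)$ as
$(\sigma,n,0)$.

For a multiplication applied to $n$, where $b\mid n$, insert the path
\[
(e,n,0)\to(e,n-b,a)\to(e,n-2b,2a)\to\dots\to(e,0,an/b).
\]
The vertices used are the $(e,x,y)$ such that $b\mid x$, $a\mid y$, and $x+by/a$
is positive and satisfies the guard. For addition of $p$ to $n$, insert
\[
(e,n,0)\to(e,n+1,1)\to\dots\to(e,n+p,p).
\]
The vertices used are the $(e,x,y)$ such that $y\le p$, $y<x$, and $x-y$
satisfies the guard. For subtraction use the reverse of such a path. Paths for
different $n$ are disjoint, and no inserted vertex is a sink. All the vertex sets
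and edges are defined by comparisons, constant offsets and congruences.
\end{proof}

The graph $E_{p,q}$ still reveals the lengths of computations. We erase them by
walking around its trees, a technique used for reversible simulation by Lange,
McKenzie and Tapp \cite{lmt}.

\begin{lemma}\label{lem:tour}
There are subsets $C_{p,q}$ of $F\times\N^2$ with injective functions $S$ on
them, order-definable uniformly in $p$ and $q$, with the following property.
$(C_{p,q},S)$ is the disjoint union of infinitely many $\omega$-chains and some
$\zeta$-chains. There are infinitely many $\zeta$-chains if $H(\nu(p),\nu(q))$,
and none otherwise.
\end{lemma}

\begin{proof}
Call the in-neighbours of a vertex of $E_{p,q}$ its children, and order them
lexicographically. Let $C_{p,q}$ consist of two copies $v^-,v^+$ of each vertex
$v$, and an element $(v,k)$ for each sink $v$ and each $k\in\N$. A sink uses only
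one coordinate, so two coordinates suffice. Define $S$ as follows.
\begin{enumerate}
\item $S(v^-)=w^-$ if $w$ is the first child of $v$. If $v$ has no child, then
$S(v^-)=v^+$.
\item $S(v^+)=w^-$ if $w$ is the next sibling of $v$. If $v$ is the last child of
$w$, then $S(v^+)=w^+$.
\item For a sink $v$, $S(v^+)=(v,0)$ and $S(v,k)=(v,k+1)$.
\end{enumerate}
These clauses are order-definable.

By tameness, the tree of vertices from which $v$ is reachable is finite. Their
copies form one $S$-segment, from $v^-$ to $v^+$. A finite component with sink
$v$ therefore gives one $\omega$-chain, starting at $v^-$. In an infinite
component, take a run $v_0\to v_1\to\cdots$. The segment of $v_{k+1}$ extends
that of $v_k$ at both ends, and these segments exhaust the copies of the
component. So it gives one $\zeta$-chain. Now apply Lemma~\ref{lem:E}.
\end{proof}

Let $\A_H$ have as its domain the disjoint union of $P$, of $P^2$, and of all the
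sets $\{(p,q)\}\times C_{p,q}$. It has four partial functions: the two projections
from $P^2$ to $P$, the map that sends $\{(p,q)\}\times C_{p,q}$ to $(p,q)$, and
$S$. This structure is order-definable of dimension four, and its definition is
computable from an index of $H$.

\begin{lemma}\label{lem:quartic}
$\A_H\cong\A_{H'}$ if and only if $H\cong H'$.
\end{lemma}

\begin{proof}
For $p,q\in P$ put $p\preceq q$ if the set attached to $(p,q)$ contains a
$\zeta$-chain. Isomorphisms preserve this relation. By Lemma~\ref{lem:tour} it is
a preorder, and its associated partial order is $H$. This proves one direction.

For the other, each value of $\nu$ is taken infinitely often on $P$. So an
isomorphism $H\to H'$ lifts to a permutation of $P$, and hence of $P^2$. By
Lemma~\ref{lem:tour}, the sets attached to corresponding pairs are isomorphic. So
the permutation extends to an isomorphism $\A_H\to\A_{H'}$.
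\end{proof}

Applying Lemma~\ref{lem:graph} and writing the four coordinates in unary, we
obtain the result.

\begin{theorem}\label{thm:quartic}
The automatic graphs of growth $O(n^4)$ form a universal class. In particular,
their isomorphism problem is $\Sigma^1_1$-complete.\qed
\end{theorem}

\end{document}
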